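\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks]{hyperref}

\newcommand\Z{{\mathbb Z}}
\newcommand\R{{\mathbb R}}
\newcommand\p{\partial}
\newcommand\SL{{\rm SL}}
\newcommand\SO{{\rm SO}}
\newcommand\bs{\backslash}
\newcommand\tors{{\rm tors}}
\newcommand\detp{\det{}'}
\newcommand\dett{\det{}^{(2)}}
\DeclareMathOperator\vol{vol}
\DeclareMathOperator\rank{rank}
\DeclareMathOperator\im{im}
\DeclareMathOperator\coker{coker}
\newcommand\defin[1]{\textbf{#1}}

\newtheorem{introth}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definitionintro}{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{On determinant growth and the limits of cheap rebuilding}
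\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Abert, Bergeron, Fraczyk and Gaboriau introduced cheap rebuilding to bound the torsion in the homology of finite covers. We prove that it also controls small eigenvalues and regulators. This gives convergence of the determinants of the boundary maps to their Fuglede--Kadison determinants, in a range of degrees, for arithmetic lattices, Artin groups and mapping class groups.

It follows that $\ell^2$-torsion obstructs cheap rebuilding. In a hyperbolic $3$-manifold group, along any Farber sequence, dividing the number of cells by $T$ requires maps of norm exponential in $T$. The same holds in the middle dimension for closed locally symmetric spaces of fundamental rank one. We also construct a finitely generated, residually finite, amenable group without the cheap $1$-rebuilding property. These results answer two questions of those authors.
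\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Three quantities can be read off the cellular chain complex of a finite complex: the orders of the torsion subgroups of its homology, the covolumes of the free parts (the regulators), and the determinants of the boundary maps. One identity, recalled in \eqref{E:Reid} below, ties them together. In a tower of covers the determinants have a natural candidate for their growth rate, the Fuglede--Kadison determinant on the universal cover. This is the source of the conjectures of L\"uck \cite{LuckSurvey} and of Bergeron and Venkatesh \cite{BV} that relate torsion growth to $\ell^2$-torsion.

In general the candidate is only known to be an upper bound. A single exponentially small singular value changes the growth rate of a determinant, and the local geometry of the covers does not see it. Lyons \cite{Lyons05} overcame this difficulty for the first boundary map, where the determinant counts spanning trees. Much less is known in higher degrees.

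Abert, Bergeron, Fraczyk and Gaboriau \cite{ABFG} found a way to bound torsion that avoids spectral theory. They replace each cover by a complex with far fewer cells, through maps of moderate norm. In this paper we show that their hypothesis also controls the other two quantities, and we use this to find groups to which their method cannot apply.

The central problem of the subject is the Bergeron--Venkatesh conjecture, and we fall short of it. We do not prove exponential growth of torsion along any congruence tower, and we do not enlarge the range of degrees in which \cite{ABFG} proves vanishing. What we prove in the direction of the conjecture is that, when the fundamental rank is one, the upper bound supplied by rebuilding is always exponential.

\subsection{Main results}

Throughout, $\Gamma$ is an infinite residually finite group and $X$ is a $K(\Gamma,1)$ complex. We fix a \defin{Farber sequence} $(\Gamma_n)$. This is a sequence of subgroups of finite index $N_n$ such that every $\gamma\neq1$ fixes only $o(N_n)$ cosets of $\Gamma_n$. We write $X_n=\Gamma_n\bs\widetilde X$.

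We recall the terminology of \cite{ABFG}. An \defin{$\alpha$-rebuilding} of $X_n$ is a complex $X_n'$ together with cellular maps $\mathbf g\colon X_n^{(\alpha)}\to X_n'^{(\alpha)}$ and $\mathbf h\colon X_n'^{(\alpha)}\to X_n^{(\alpha)}$ that are homotopy inverse on the $(\alpha-1)$-skeleta, and a choice of cellular homotopy from the identity to $\mathbf h\circ\mathbf g$ on $X_n^{(\alpha-1)}$. Its \defin{norm} is the largest $\ell^2$-operator norm of the maps that these data induce on chains. The sequence has the \defin{cheap $\alpha$-rebuilding property} if there is a constant $\kappa\geq1$ for which the following holds. For every $T\geq 1$ and all large $n$, there is an $\alpha$-rebuilding of $X_n$ of norm at most $(eT)^\kappa$ that multiplies the number of cells in each dimension $\leq\alpha$ by at most $\kappa/T$. The definition in \cite{ABFG} also bounds the boundary maps of $X_n'$, but we shall not need this.

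Our first result answers \cite[Question 1.1]{ABFG}.

\begin{introth}\label{T1}
Let $\Gamma$ be the fundamental group of an orientable hyperbolic $3$-manifold of finite volume, and let $X$ be finite. There is a constant $c>0$ with the following property. For every Farber sequence, every $L\geq2$ and all large $n$, each $1$-rebuilding of $X_n$ of norm at most $L$ has at least
\begin{equation}\label{E:lower}
c\,\frac{N_n}{\log L}
\end{equation}
cells of dimension at most $1$. In particular, no Farber sequence of $\Gamma$ has the cheap $1$-rebuilding property.
\end{introth}

The dependence on $L$ is optimal, see Remark~\ref{R:sharp}. For a sequence with exponential torsion growth, the last assertion already follows from \cite[Theorem 10.20]{ABFG}. Theorem~\ref{T1} makes no assumption on the torsion.

\begin{introth}\label{T2}
Let $X$ be a triangulated closed orientable locally symmetric manifold of non-compact type, of fundamental rank one and dimension $2\alpha+1$. Then the conclusions of Theorem~\ref{T1} hold for $\alpha$-rebuildings and cells of dimension at most $\alpha$.
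\end{introth}

This covers the closed hyperbolic manifolds of odd dimension, and the closed manifolds attached to $\SL_3(\R)$, to $\SL_4(\R)$, and to $\SO(p,q)$ with $pq>1$ odd. For $\SL_3(\R)$ and $\SL_4(\R)$ the values of $\alpha$ are $2$ and $4$. These are the degrees in which \cite{BV} predicts exponential torsion.

Both theorems come from a positive result. Let $\detp A$ be the product of the non-zero singular values of a matrix $A$. Let $\mu_j$ be the spectral measure of $|\p_j|$ on the $\ell^2$-chains of $\widetilde X$, and put
$$\log\dett\p_j=\int_{(0,\infty)}\log\sigma\,d\mu_j(\sigma).$$
The \defin{regulator} $R_j(X_n)$ is the covolume of the image of $H_j(X_n,\Z)$ in $H_j(X_n,\R)$, the latter being identified with the Euclidean space of harmonic chains.

\begin{introth}\label{T3}
Let $\alpha\geq1$. Suppose that $X$ has finite $(\alpha+1)$-skeleton and that $(\Gamma_n)$ has the cheap $\alpha$-rebuilding property. Then for $0\leq j\leq\alpha$,
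$$\frac{\log\detp\p_{j+1}(X_n)}{N_n}\longrightarrow\log\dett\p_{j+1}
\quad\mbox{and}\quad\frac{\log R_j(X_n)}{N_n}\longrightarrow0 .$$
Moreover, for $1\leq j\leq\alpha$ there is $a>0$ such that $\mu_j((0,\lambda))=O(\lambda^a)$ as $\lambda\to0$. That is, the corresponding Novikov--Shubin invariant is positive.
\end{introth}

By \cite{ABFG}, the hypothesis holds for every Farber sequence in each of the following cases:
\begin{itemize}
\item arithmetic lattices of rational rank $\alpha+1$;
\item the mapping class group of a closed surface of genus $g\geq2$, with $\alpha=2g-2$;
\item residually finite Artin groups that satisfy the $K(\pi,1)$ conjecture and have $(\alpha-1)$-connected nerve.
\end{itemize}
For $j=0$ the convergence of determinants is due to Lyons \cite{Lyons05}. In higher degrees it gives the growth rate of the weighted number of spanning trees (Corollary~\ref{C:trees}).

Our last main result answers \cite[Question 10.21]{ABFG}, which asks whether residually finite amenable groups of type $F_\alpha$ always have the cheap $\alpha$-rebuilding property.

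\begin{introth}\label{T4}
There is an infinite, $2$-generated, residually finite, elementary amenable group in which no Farber sequence has the cheap $1$-rebuilding property.
\end{introth}

By contrast, amenable groups with suitable finiteness properties have vanishing torsion growth \cite{KKN}, and they satisfy a weak algebraic form of cheap rebuilding \cite{LLMSU}. Our group is a variant of the amenable lacunary hyperbolic groups of Ol'shanskii, Osin and Sapir \cite{OOS}.

\subsection{Structure, arguments and further results}

We use only the trace that a rebuilding leaves on the chain complex $C_\bullet=C_\bullet(X_n,\Z)$. The following notion is close to the algebraic rebuildings of Li, L\"oh, Moraschini, Sauer and Uschold \cite{LLMSU}.

\begin{definitionintro}[Compression]
An \defin{$\alpha$-compression} of $X_n$ of \defin{size} $m$ and \defin{norm} $L$ consists of $\Z$-linear maps $f_j\colon C_j\to C_j$ and $r_j\colon C_{j-1}\to C_j$, for $0\leq j\leq\alpha$, such that:
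\begin{enumerate}
\item the $f_j$ commute with the boundary maps and have rank at most $m$;
\item $1-f_j=\p_{j+1}r_{j+1}+r_j\p_j$ for $j<\alpha$;
\item all these maps have norm at most $L$.
\end{enumerate}
\end{definitionintro}

A rebuilding of norm $L\geq1$ with at most $m$ cells in each dimension $\leq\alpha$ gives a compression of size $m$ and norm $L^2$, with $f$ induced by $\mathbf h\circ\mathbf g$. So the cheap rebuilding property provides compressions of size $O(N_n/T)$ and norm $(eT)^{2\kappa}$. The effective form of Theorem~\ref{T3} is the following.

\begin{introth}\label{T5}
Let $\alpha\geq1$ and let $X$ have finite $(\alpha+1)$-skeleton. There is a constant $C=C(X,\alpha)$ with the following property. Suppose that for all large $n$ the cover $X_n$ has an $\alpha$-compression of size $\varepsilon N_n$ and norm $L\geq2$. Then for $0\leq j\leq\alpha$, each of
$$\left|\frac{\log\detp\p_{j+1}(X_n)}{N_n}-\log\dett\p_{j+1}\right|,\qquad
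\frac{|\log R_j(X_n)|}{N_n},\qquad\frac{\log|H_j(X_n,\Z)_\tors|}{N_n}$$
has upper limit at most $C\varepsilon\log L$.
\end{introth}

The third bound is essentially that of \cite{ABFG}. The first two rest on two observations.

The first, in Section~\ref{S:matrices}, concerns an integer matrix $A$ for which $A-AQA$ has small rank for some bounded integer matrix $Q$. The small singular values of $A$ reappear among those of $A-AQA$. That matrix is integral and has few singular values, so they cannot be very small.

The second, in Section~\ref{S:local}, is that an integer matrix of bounded norm has columns of bounded support. A cycle of bounded support in the thick part of $X_n$ lifts to $\widetilde X$ and can be filled there. This lets us reach $\p_{\alpha+1}$, about which a compression says nothing directly. The fillings may be very large, but their size disappears in the limit.

For a finite complex $X$ with vanishing $\ell^2$-Betti numbers, the \defin{$\ell^2$-torsion} is
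$$\rho^{(2)}(\widetilde X)=\sum_{j\geq0}(-1)^j\log\dett\p_{j+1}.$$
Theorems~\ref{T1} and~\ref{T2} are special cases of the next statement.

\begin{introth}\label{T6}
Let $\alpha\geq1$ and let $X$ be finite, with vanishing $\ell^2$-Betti numbers. Assume that one of the following holds:
\begin{enumerate}
\item[(a)] $X$ has dimension at most $\alpha+1$;
\item[(b)] $X$ is a smoothly triangulated closed orientable manifold of dimension $2\alpha+1$.
\end{enumerate}
If for all large $n$ the cover $X_n$ has an $\alpha$-compression of size $\varepsilon N_n$ and norm $L\geq2$, then
$$|\rho^{(2)}(\widetilde X)|\leq C(X,\alpha)\,\varepsilon\log L.$$
\end{introth}

\subsection{Speculations and questions}

A torsion-free subgroup of finite index in $\SL_3(\Z)$ has a finite classifying space of dimension $3$ and vanishing $\ell^2$-Betti numbers. So case (a) applies to it with $\alpha=2$. Its $\ell^2$-torsion is expected to be non-zero, as it is for the uniform lattices of $\SL_3(\R)$, but we do not prove this. If it is, the range $\alpha\leq d-2$ obtained in \cite{ABFG} for $\SL_d(\Z)$ is optimal when $d=3$.

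When the $\ell^2$-torsion vanishes, our obstruction gives nothing.

\begin{question}
Does $\SL_d(\Z)$ have the cheap $(d-1)$-rebuilding property for some $d\geq4$?
\end{question}

The proof of Theorem~\ref{T4} relies on the group having infinitely many defining relations.

\begin{question}
Does every infinite, finitely presented, residually finite, amenable group have the cheap $1$-rebuilding property?
\end{question}

\section{Integer matrices with an almost inverse}\label{S:matrices}

For a subgroup $\Lambda$ of $\Z^a$, let $\vol(\Lambda)$ be its covolume in its real span. Its square is a positive integer, so $\vol(\Lambda)\geq1$. For an integer matrix $A$ we have
\begin{equation}\label{E:rankformula}
\detp A=\vol(\im A)\,\vol(\ker A)\quad\mbox{and}\quad 1\leq|(\coker A)_\tors|\leq\detp A,
\end{equation}
see \cite[\S2.1]{BV} or \cite[\S9]{ABFG}.

\begin{lemma}[Small singular values]\label{L:small}
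Let $A$ and $Q$ be integer matrices of norm at most $M$, where $M\geq2$. Suppose that $A-AQA$ has rank at most $m$.
\begin{enumerate}
\item At most $m$ singular values of $A$ lie in $(0,\frac1{2M}]$, and their product is at least $M^{-7m}$.
\item We have $|(\coker A)_\tors|\leq M^{4m}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $E=1-QA$ and $S=AE=(1-AQ)A$. Both $E$ and $1-AQ$ have norm at most $2M^2$, and $\|S\|\leq M^4$.

(1) Let $\sigma_1\leq\dots\leq\sigma_k$ be the singular values in question. Let $v_1,\dots,v_k\in(\ker A)^\perp$ be corresponding orthonormal singular vectors, and let $U_i$ be the span of $v_1,\dots,v_i$.

Take $v\in U_k$ and $w\in\ker S$. We have $\|QAv\|\leq\|v\|/2$, so $\langle Ev,v\rangle\geq\|v\|^2/2$. The vector $Ew$ lies in $\ker A$, so it is orthogonal to $v$. Hence
$$\tfrac12\|v\|^2\leq\langle E(v-w),v\rangle\leq2M^2\|v-w\|\,\|v\|.$$
Thus the orthogonal projection $v'$ of $v$ to $(\ker S)^\perp$ satisfies $\|v\|\leq4M^2\|v'\|$. In particular the projection of $U_i$ has dimension $i$, and $k\leq\rank S\leq m$.

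For $v\in U_i$ we get
$$\|Sv'\|=\|(1-AQ)Av\|\leq2M^2\sigma_i\|v\|\leq8M^4\sigma_i\|v'\|\leq M^7\sigma_i\|v'\|.$$
By the min-max principle, the $i$-th smallest non-zero singular value of $S$ is at most $M^7\sigma_i$, for each $i\leq k$. The remaining ones are at most $M^4$. Since $S$ is an integer matrix,
$$1\leq\detp S\leq M^{7m}\sigma_1\cdots\sigma_k.$$

(2) Let $x$ be an integer vector with $\ell x=Ay$ for some integer vector $y$ and some $\ell\geq1$. The vector $x'=(1-AQ)x$ is congruent to $x$ modulo $\im A$, and $\ell x'=Sy$. As $\im S\subseteq\im A$, this shows that $(\coker S)_\tors$ surjects onto $(\coker A)_\tors$. By \eqref{E:rankformula}, its order is at most $\detp S\leq M^{4m}$.
\end{proof}

\begin{lemma}[Regulators]\label{L:reg}
Let $\Z^a\xrightarrow{P}\Z^b\xrightarrow{\p}\Z^c$ be a complex, and let $R$ be the regulator of its middle homology group $H$. Suppose that there are integer matrices $Q$, $r$, $E$ with
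$$1-E=PQ+r\p,\qquad\rank E\leq m,\qquad\|E\|,\|P\|,\|\p\|\leq M,$$
where $M\geq1$. Then $|\log R|\leq2m\log M$.
\end{lemma}

\begin{proof}
Let $F=\im E$ and $\Lambda=F\cap\ker\p$. By \eqref{E:rankformula} we have $\vol(F)\leq M^m$. Give $F/\Lambda$ the quotient metric. The map $\p$ sends it isomorphically onto $\p F$, with norm at most $M$. Therefore
$$1\leq\vol(\p F)\leq M^m\,\vol(F)/\vol(\Lambda),$$
and so $\vol(\Lambda)\leq M^{2m}$.

Every cycle $z$ is homologous to $Ez=z-PQz$, which lies in $\Lambda$. So $H/H_\tors=\Lambda/\Lambda_0$, where $\Lambda_0$ is the intersection of $\Lambda$ with the real span of $\im P$. The harmonic norm of a class is the least norm of a real cycle that represents it. It is therefore at most the quotient norm coming from $\Lambda\otimes\R$. Hence
$$R\leq\vol(\Lambda)/\vol(\Lambda_0)\leq M^{2m}.$$

The transposed complex satisfies the same hypotheses. Its homology lattice is dual to that of $H$ inside the space of harmonic vectors, so its regulator is $1/R$. This gives the lower bound.
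\end{proof}

\section{Localization of a compression}\label{S:local}

In this section $\alpha\geq1$ and $X$ has finite $\alpha$-skeleton. A finite matrix over $\Z[\Gamma]$ induces maps on the chains of the $X_n$ whose norms are bounded independently of $n$. We fix such a bound $K\geq2$ for $\p_1,\dots,\p_\alpha$, and also for $\p_{\alpha+1}$ when the $(\alpha+1)$-skeleton is finite.

\begin{lemma}[Change of model]\label{L:model}
Let $Y$ be another $K(\Gamma,1)$ with finite $\alpha$-skeleton. There is a constant $C$ such that, for $L\geq1$, every $\alpha$-compression of $X_n$ of size $m$ and norm $L$ gives one of $Y_n$ of size $m$ and norm $CL$.
\end{lemma}

\begin{proof}
Choose equivariant chain maps $\varphi\colon C_\bullet(\widetilde X)\to C_\bullet(\widetilde Y)$ and $\psi\colon C_\bullet(\widetilde Y)\to C_\bullet(\widetilde X)$, and an equivariant homotopy $\eta$ with $1-\varphi\psi=\p\eta+\eta\p$. Take $\varphi f\psi$ and $\varphi r\psi+\eta$.
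\end{proof}

Choose a lift of each cell of $X$. The cells of $\widetilde X$ are then labelled by pairs $(\gamma,e)$, where $\gamma\in\Gamma$ and $e$ is a cell of $X$. Those of $X_n$ are labelled by pairs $(x,e)$ with $x\in\Gamma_n\bs\Gamma$. We call $\gamma$ or $x$ the \defin{position} of the cell. Fix a finite symmetric set $\Sigma\subset\Gamma$ containing $1$, such that the boundary of an $\alpha$-cell at position $\gamma$ involves only cells with positions in $\gamma\Sigma$.

Suppose that each $X_n$ has an $\alpha$-compression of norm $L\geq2$. Put
\begin{equation}\label{E:c}
c=1-f_\alpha-r_\alpha\p_\alpha\colon C_\alpha\to C_\alpha\quad\mbox{and}\quad M=3KL.
\end{equation}
Then $\|c\|\leq M$. The columns of $c$ are cycles, because
$$\p_\alpha c=(1-f_{\alpha-1}-\p_\alpha r_\alpha)\p_\alpha=r_{\alpha-1}\p_{\alpha-1}\p_\alpha=0.$$

\begin{proposition}[Localization]\label{P:local}
For each $n$ let $W_n$ be a set of $(\alpha+1)$-cells of $X_n$, with $|W_n|=o(N_n)$. There are coordinate projections $\Pi$ of $C_\alpha(X_n)$, with $\rank(1-\Pi)=o(N_n)$, that have the following properties.
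\begin{enumerate}
\item Each column of $c\Pi$ is a sum of images of cycles of $\widetilde X$. Each of these cycles has its positions in a translate of $\Sigma^{2\lfloor M^2\rfloor}$.
\item We have $c\Pi=\p_{\alpha+1}u$ for an integer matrix $u$ whose image involves no cell of $W_n$ and whose norm is bounded independently of $n$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $q=\lfloor M^2\rfloor$. The entries of $c$ are integers, and each row and column has Euclidean norm at most $M$. So each row and column has at most $q$ non-zero entries, all of absolute value at most $M$.

Call a coset $x$ \emph{thick} if $s\mapsto xs$ is injective on $\Sigma^{2q+1}$. By the Farber condition, all but $o(N_n)$ cosets are thick. Each row of $c$ has at most $q$ non-zero entries, so all but $o(N_n)$ columns involve only cells in thick position. Let $\Pi$ be the projection that keeps these columns.

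Let $z$ be one of them. Call two cells of its support, at positions $y$ and $y'$, adjacent if $y'\in y\Sigma^2$. Cells that are not adjacent have boundaries with disjoint supports. Hence the restriction of $z$ to each connected component of its support is again a cycle.

Such a component has at most $q$ cells. If $x=\Gamma_n\gamma$ is the position of one of them, then every position in the component equals $xs$ for a unique $s\in\Sigma^{2q}$. Lift the cell $(xs,e)$ to $(\gamma s,e)$. The boundary of the lifted chain has its positions in $\gamma\Sigma^{2q+1}$, where the projection to $\Gamma_n\bs\Gamma$ is injective. The lifted chain is therefore a cycle. This proves (1).

Up to translation, the lifted cycles belong to a finite list that does not depend on $n$. Since $\widetilde X$ is contractible and $\alpha\geq1$, we can fix an integral filling for each member of the list. Define the column of $u$ that corresponds to $z$ to be the sum of the images in $X_n$ of the translated fillings. Let the other columns of $u$ be zero. Then $\p_{\alpha+1}u=c\Pi$.

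The columns of $u$ have bounded $\ell^1$-norm. A given $(\alpha+1)$-cell can occur in the column corresponding to $z$ only if $z$ involves one of a bounded number of $\alpha$-cells. Each of those occurs in at most $q$ columns of $c$. So the rows of $u$ have bounded $\ell^1$-norm as well, and $\|u\|$ is bounded by the Schur test.

Finally, the bound on the rows shows that only $o(N_n)$ columns of $u$ involve a cell of $W_n$. We discard these columns from $\Pi$ and from $u$.
\end{proof}

\section{Determinants and regulators (Proof of Theorems~\ref{T3} and~\ref{T5})}\label{S:det}

\subsection{A contraction up to small rank}

We place ourselves under the hypotheses of Theorem~\ref{T5} and apply Proposition~\ref{P:local}. For now the sets $W_n$ are arbitrary. Let $X_n^\flat$ be the $(\alpha+1)$-skeleton of $X_n$ with the cells of $W_n$ removed, and let $\p^\flat_{\alpha+1}$ be its top boundary map.

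For $j<\alpha$, put $P_j=\p_{j+1}$, $Q_j=r_{j+1}$ and $E_j=f_j$. In degree $\alpha$, put
\begin{gather*}
P_\alpha=(\p^\flat_{\alpha+1},\,c\Pi)\colon C_{\alpha+1}(X_n^\flat)\oplus C_\alpha\to C_\alpha,\\
Q_\alpha(x)=(0,x),\qquad E_\alpha=f_\alpha+c(1-\Pi).
\end{gather*}
By Proposition~\ref{P:local}(2), the image of $P_j$ is the group of $j$-boundaries of $X_n^\flat$, for every $j\leq\alpha$. The definition of a compression and \eqref{E:c} give
\begin{equation}\label{E:contraction}
1-E_j=P_jQ_j+r_j\p_j,\quad\mbox{and hence}\quad P_j-P_jQ_jP_j=E_jP_j .
\end{equation}
All the matrices $P_j$, $Q_j$, $E_j$, $\p_j$ have norm at most $M_1=2M=6KL$. The rank of $E_j$ is at most $m_n=\varepsilon N_n+o(N_n)$. Note that $\log M_1\leq C\log L$, and that the norm of $u$ does not enter these bounds.

Lemmas~\ref{L:small}(2) and~\ref{L:reg} now give, for $j\leq\alpha$,
\begin{equation}\label{E:flat}
\log|H_j(X_n^\flat,\Z)_\tors|\leq4m_n\log M_1\quad\mbox{and}\quad|\log R_j(X_n^\flat)|\leq2m_n\log M_1.
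\end{equation}

\subsection{The proofs}

\begin{proof}[Proof of Theorem~\ref{T5}]
Take $W_n=\emptyset$. The bounds on torsion and regulators are \eqref{E:flat}. It remains to treat the determinants.

For a matrix $A$ and $0<\lambda<1$, write
$$\delta(A,\lambda)=\frac1{N_n}\sum_{0<\sigma\leq\lambda}\log\frac1\sigma,$$
where $\sigma$ runs over the singular values of $A$. By \eqref{E:contraction} and Lemma~\ref{L:small}(1),
\begin{equation}\label{E:deltaP}
\delta(P_j,\lambda)\leq7\,\frac{m_n}{N_n}\log M_1\quad\mbox{for }\lambda\leq\frac1{2M_1}.
\end{equation}

We transfer this bound to $\p_{j+1}$. There is a factorization $P_j=\p_{j+1}V$, with $V=1$ if $j<\alpha$ and $V=(1,u)$ if $j=\alpha$. Let $D\geq1$ bound $\|V\|$ independently of $n$. The matrices $P_j$ and $\p_{j+1}$ have the same rank. List their non-zero singular values in decreasing order as $\sigma_i'$ and $\sigma_i$. Then $\sigma_i'\leq D\sigma_i$. If $\sigma_i\leq\lambda<1/D$, it follows that $\sigma_i'\leq D\lambda$ and
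$$\log\frac1{\sigma_i}\leq\log\frac1{\sigma'_i}+\log D\leq\Big(1+\frac{\log D}{\log(1/(D\lambda))}\Big)\log\frac1{\sigma'_i}.$$
The factor in parentheses tends to $1$ as $\lambda\to0$. With \eqref{E:deltaP} we obtain
\begin{equation}\label{E:defect}
\lim_{\lambda\to0}\ \limsup_{n\to\infty}\ \delta(\p_{j+1}(X_n),\lambda)\leq7\varepsilon\log M_1.
\end{equation}

The rest is the standard argument of L\"uck \cite{Luck94} and Farber \cite{Farber}. By the Farber condition, the traces of the powers of $\p_{j+1}^*\p_{j+1}$ on $X_n$, divided by $N_n$, converge to the von Neumann traces on $\widetilde X$. So the counting measures of the singular values, divided by $N_n$, converge weakly to $\mu_{j+1}$. If $\lambda$ is not an atom of $\mu_{j+1}$, then
$$\frac{\log\detp\p_{j+1}(X_n)}{N_n}+\delta(\p_{j+1}(X_n),\lambda)\longrightarrow\int_{(\lambda,\infty)}\log\sigma\,d\mu_{j+1}(\sigma).$$
The left side is non-negative. As $\lambda\to0$, the right side therefore decreases to the finite limit $\log\dett\p_{j+1}$. We conclude by \eqref{E:defect}.
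\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
By Lemma~\ref{L:model}, whichever model is used for the rebuildings, we have compressions of $X_n$ with $\varepsilon=O(1/T)$ and $L=O(T^{2\kappa})$. Apply Theorem~\ref{T5} and let $T\to\infty$. This gives the two limits.

Now let $1\leq j\leq\alpha$. Lemma~\ref{L:small}(1), applied to $P_{j-1}=\p_j$, shows that at most $m_n$ singular values of $\p_j(X_n)$ lie in the open interval $(0,\frac1{2M_1})$. By weak convergence, this interval has $\mu_j$-measure $O(1/T)$. Since $M_1=O(T^{2\kappa})$, we can take $a=1/(2\kappa)$.
\end{proof}

\subsection{Spanning trees}

Write $Z_j$ and $B_j$ for the groups of integral cycles and boundaries of $X_n$, and put $t_j=|H_j(X_n,\Z)_\tors|$. By \eqref{E:rankformula} and the definition of the regulator,
\begin{equation}\label{E:vols}
\detp\p_{j+1}=\vol(B_j)\vol(Z_{j+1})\quad\mbox{and}\quad\vol(Z_j)=\vol(B_j)\,R_j/t_j.
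\end{equation}
Also $\vol(Z_0)=1$, because $Z_0=C_0$.

A \defin{spanning $j$-tree} of $X_n$ is a maximal set $F$ of $j$-cells with linearly independent boundaries. Let $B_F\subseteq B_{j-1}$ be the subgroup generated by these boundaries. The group $B_{j-1}/B_F$ is the cokernel of the projection of $Z_j$ to the coordinates outside $F$. So the indices $[B_{j-1}:B_F]$ are the absolute values of the non-zero maximal minors of a basis of $Z_j$. The Cauchy--Binet formula gives
\begin{equation}\label{E:CB}
\vol(Z_j)^2=\sum_F\,[B_{j-1}:B_F]^2.
\end{equation}
Following Kalai \cite{Kalai} and Lyons \cite{Lyons09}, we count trees with weights:
$$\tau_j(X_n)=\sum_F|H_{j-1}(X_n^{(j-1)}\cup F,\Z)_\tors|^2.$$

\begin{corollary}\label{C:trees}
Under the hypotheses of Theorem~\ref{T3}, for $1\leq j\leq\alpha+1$,
$$\frac{\log\tau_j(X_n)}{N_n}\longrightarrow2\sum_{i=1}^j(-1)^{j-i}\log\dett\p_i.$$
\end{corollary}

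\begin{proof}
The torsion group attached to $F$ has order $t_{j-1}[B_{j-1}:B_F]$. Hence $\tau_j=t_{j-1}^2\vol(Z_j)^2$ by \eqref{E:CB}. By Theorem~\ref{T5}, $\log t_i$ and $\log R_i$ are $o(N_n)$ for $i\leq\alpha$. So \eqref{E:vols} gives
$$\log\vol(Z_{i+1})=\log\detp\p_{i+1}-\log\vol(Z_i)+o(N_n).$$
The result follows by induction from Theorem~\ref{T3}.
\end{proof}

\section{Locally symmetric spaces (Proof of Theorems~\ref{T1}, \ref{T2} and~\ref{T6})}

When $X$ is finite, the alternating sum of the identities \eqref{E:vols} is
\begin{equation}\label{E:Reid}
\sum_{j\geq0}(-1)^j\log\detp\p_{j+1}(X_n)=\sum_{j\geq0}(-1)^j\big(\log t_j-\log R_j\big).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{T6}]
It is enough to prove the three bounds of Theorem~\ref{T5} in every degree $j$. We can then divide \eqref{E:Reid} by $N_n$ and let $n\to\infty$. The bounds are already known for $j\leq\alpha$.

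(a) The only term left is $R_{\alpha+1}=\vol(Z_{\alpha+1})$, which is at least $1$. Let $b_n$ be the rank of $Z_{\alpha+1}$, that is, the Betti number of $X_n$ in degree $\alpha+1$. By the approximation theorem \cite{Luck94,Farber}, $b_n=o(N_n)$.

The complement of a spanning $(\alpha+1)$-tree consists of $b_n$ cells among $O(N_n)$. So there are $e^{o(N_n)}$ such trees. Let $F$ be one for which $[B_\alpha:B_F]$ is largest. By \eqref{E:CB},
$$\log R_{\alpha+1}\leq\log[B_\alpha:B_F]+o(N_n).$$
Now take for $W_n$ the complement of $F$. The finite group $B_\alpha/B_F$ is a subgroup of $Z_\alpha/B_F=H_\alpha(X_n^\flat,\Z)$. By \eqref{E:flat}, the logarithm of its order is at most $4m_n\log M_1$. This is the required bound.

(b) Put $d=2\alpha+1$ and let $X^*$ be the dual cell decomposition. By Lemma~\ref{L:model}, Theorem~\ref{T5} applies to $X^*$ as well. The chain complex of $X_n$ is the cochain complex of $X_n^*$, with the degrees reversed and with the same orthonormal bases. Therefore
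\begin{gather*}
\detp\p_{j+1}(X_n)=\detp\p_{d-j}(X_n^*),\\
t_j(X_n)=t_{d-1-j}(X_n^*),\qquad R_j(X_n)=R_{d-j}(X_n^*)^{-1}.
\end{gather*}
The first identity also holds for the Fuglede--Kadison determinants. If $j\geq\alpha+1$, then $d-j\leq\alpha$, so all the right-hand sides are covered by Theorem~\ref{T5}.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{T1} and~\ref{T2}]
We use two known computations.
\begin{itemize}
\item An orientable hyperbolic $3$-manifold of finite volume $v$ has vanishing $\ell^2$-Betti numbers and $\ell^2$-torsion $-v/6\pi$. See \cite{LuckSchick} and \cite[Theorem 4.3]{LuckBook}.
\item A closed locally symmetric manifold of non-compact type and fundamental rank one has vanishing $\ell^2$-Betti numbers and non-zero $\ell^2$-torsion. See \cite{Olbrich} and \cite[Theorem 5.12]{LuckBook}.
\end{itemize}
By Lemma~\ref{L:model} we may choose the complex $X$. For a closed manifold we use a smooth triangulation, and we are in case (b) of Theorem~\ref{T6}. For a cusped hyperbolic $3$-manifold we use a two-dimensional spine, and we are in case (a) with $\alpha=1$.

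Suppose that infinitely many $X_n$ have an $\alpha$-rebuilding of norm at most $L$ with fewer than $cN_n/\log L$ cells of dimension $\leq\alpha$. These $n$ index a Farber sequence with compressions of size $cN_n/\log L$ and norm $O(L^2)$. Theorem~\ref{T6} gives $|\rho^{(2)}(\widetilde X)|\leq C'c$, where $C'$ depends neither on $L$ nor on the sequence. This is impossible when $c$ is small enough, which proves \eqref{E:lower}.

The cheap rebuilding property would give $O(N_n/T)$ cells with $\log L=O(1+\log T)$. For large $T$ this contradicts \eqref{E:lower}.
\end{proof}

For a non-orientable manifold, apply the theorems to a normal chain with trivial intersection inside the orientation subgroup. This shows that the fundamental group does not have the cheap rebuilding property either.

\begin{remark}\label{R:sharp}
Suppose that the $3$-manifold fibers over the circle, and let $X$ be the mapping torus of a cellular map $\theta$. Its cyclic cover of degree $T$ is homotopy equivalent to the mapping torus of $\theta^T$, which has $T$ times fewer cells. The equivalence is written out as the ``first rebuilding'' in \cite[\S6]{ABFG}. Over the group ring, the matrices involved consist of blocks $\theta^i$ with $i\leq T$, so their $\ell^1$-norms are $e^{O(T)}$. The same bound then holds in every further cover. Hence, along a cofinal chain, there are rebuildings of norm at most $L$ with $O(N_n/\log L)$ cells, and \eqref{E:lower} is sharp up to the constant.
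\end{remark}

\section{An amenable group (Proof of Theorem~\ref{T4})}

\subsection{The construction}

Let $G_0=\langle a,t\mid a^2\rangle$ and $a_i=t^iat^{-i}$. All the groups below are quotients of $G_0$, and balls are taken with respect to $\Sigma=\{1,a,t^{\pm1}\}$. One such quotient is the lamplighter group $\mathcal L=\Z/2\Z\wr\Z$.

We define virtually free groups $G_k$ and finite groups $F_k$ by induction on $k\geq1$. Suppose that $F_1,\dots,F_{k-1}$ have been chosen. Let $H_k$ be the image of $G_0$ in $\mathcal L\times F_1\times\dots\times F_{k-1}$. Consider its finite subgroups
$$A_k=\langle a_0,\dots,a_k\rangle\quad\mbox{and}\quad A_k'=\langle a_0,\dots,a_{k-1}\rangle.$$
Projecting to $\mathcal L$, we see that $|A_k|\geq2|A_k'|$ and $|A_k|\geq2^{k+1}$. Conjugation by $t$ in $H_k$ embeds $A_k'$ in $A_k$. So we can form the HNN extension
$$G_k=\langle A_k,t\mid ta_it^{-1}=a_{i+1},\ 0\leq i<k\rangle.$$
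This is the quotient of $G_0$ by the relations among $a_0,\dots,a_k$ that hold in $H_k$. It surjects onto $H_k$. It is virtually free, and hence residually finite. Put
$$T_k=2|A_k|,\qquad L_k=2^{T_k},\qquad \ell_k=2(12L_k)^2+1.$$
Choose a finite quotient $F_k$ of $G_k$ that is injective on $A_k$ and on the ball of radius $\ell_k$.

The groups $\mathcal L,F_1,\dots,F_k$ are quotients of $G_k$, so $H_{k+1}$ is one too. The defining relations of $G_k$ thus hold in $H_{k+1}$. They involve only $a_0,\dots,a_k$, so they also hold in $G_{k+1}$. We obtain surjections $G_1\to G_2\to\cdots$. Let $\Gamma$ be their direct limit.

\begin{lemma}\label{L:amenable}
The group $\Gamma$ is infinite, residually finite and elementary amenable. The map $G_k\to\Gamma$ is injective on $A_k$ and on the ball of radius $\ell_k$.
\end{lemma}

\begin{proof}
The groups $\mathcal L$ and $F_k$ are quotients of $G_l$ for all $l\geq k$, so they are quotients of $\Gamma$. This shows that $\Gamma$ is infinite, and it gives the last assertion. It also shows that $\Gamma\to F_k$ is injective on the ball of radius $\ell_k$, so $\Gamma$ is residually finite.

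Any finite set of the $a_i$ lies in a conjugate of some $A_k$. So the normal closure of $a$ is locally finite. The quotient by it is cyclic.
\end{proof}

\subsection{The lower bound}

\begin{proof}[Proof of Theorem~\ref{T4}]
Let $X$ be a $K(\Gamma,1)$ with one vertex and two edges $a$ and $t$. In Section~\ref{S:local} we may take $K=4$ and the set $\Sigma$ above.

Suppose that a Farber sequence $(\Gamma_n)$ has the cheap $1$-rebuilding property. By Lemma~\ref{L:model}, the $X_n$ then have, for every $T$ and all large $n$, compressions of size $N_n/T$ and of norm polynomial in $T$. So for some $k$, and all large $n$, they have $1$-compressions of size $N_n/T_k$ and norm $L_k$. We fix this $k$.

Let $\Lambda_n$ be the preimage of $\Gamma_n$ in $G_k$. Let $Y_n$ be the corresponding cover of a presentation complex of $G_k$ on the generators $a$ and $t$. It has the same $1$-skeleton as $X_n$.

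Apply Proposition~\ref{P:local}(1), with $M=12L_k$. Each column of $c\Pi$ is a sum of images of cycles of the Cayley graph of $\Gamma$, and the edges of each such cycle have their positions in a ball of radius $\ell_k-1$. By Lemma~\ref{L:amenable}, these cycles lift to cycles of the Cayley graph of $G_k$. So the columns of $c\Pi$ are boundaries in $Y_n$.

Put $E=f_1+c(1-\Pi)$. For every $1$-cycle $z$ of $Y_n$ we have $z-Ez=c\Pi z$ by \eqref{E:c}. Thus every homology class of $Y_n$ in degree one is represented by a cycle in the image of $E$, and
\begin{equation}\label{E:upper}
b_1(\Lambda_n)\leq\rank E\leq\frac{N_n}{2|A_k|}+o(N_n).
\end{equation}

On the other hand, $\Lambda_n$ acts on the Bass--Serre tree of $G_k$. The quotient graph has $|\Lambda_n\bs G_k/A_k'|\geq N_n/|A_k'|$ edges. The group $A_k$ embeds in $\Gamma$, so by the Farber condition it acts freely on all but $o(N_n)$ cosets. Hence the quotient graph has $N_n/|A_k|+o(N_n)$ vertices. Since $\Lambda_n$ surjects onto the fundamental group of this graph,
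$$b_1(\Lambda_n)\geq\frac{N_n}{|A_k'|}-\frac{N_n}{|A_k|}-o(N_n)\geq\frac{N_n}{|A_k|}-o(N_n).$$
This contradicts \eqref{E:upper}.
\end{proof}

\end{document}
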